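\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\vec{1}}

\title{Pak-Stanley labels of colored arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins and Perkinson identified the Pak-Stanley labels of a bigraphical arrangement with parking functions, and Mazin extended their theorem to all deformations of the braid arrangement. We find the scope of this theorem among all real arrangements with colored hyperplanes. It holds for an arrangement and all its subarrangements if and only if the colors span separated cones and no flat of codimension $k\geq1$ lies in two hyperplanes of each of $k$ colors. We also show that sliding the hyperplanes between generic positions preserves the homotopy type of every fiber of the labeling if and only if the cones are separated.
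\end{abstract}

\maketitle

Fix a finite set $E$, a partition of $E$ into \emph{color classes} $E_1,\ldots,E_n$, and a nonzero linear form $\ell_e$ on $\R^d$ for each $e\in E$. Forms may repeat and classes may be empty. For $S\subseteq E$ and $I\subseteq[n]:=\{1,\ldots,n\}$, write
\[ S_i:=S\cap E_i,\qquad S_I:=\bigcup_{i\in I}S_i,\qquad \deg(S):=(|S_1|,\ldots,|S_n|)\in\N^n, \]
where $\N=\{0,1,2,\ldots\}$.

\begin{definition}
A \emph{parameter list} is a family $A=(a_e)_{e\in E}$ of positive numbers for which the hyperplanes $H_e:=\{\ell_e=a_e\}$ are distinct. These hyperplanes form the \emph{colored arrangement} $\Sigma_E(A)$, and those indexed by $S\subseteq E$ form the \emph{subarrangement} $\Sigma_S(A)$. The \emph{Pak-Stanley label} of a region $R$ is
\[ \lambda(R):=\deg\{e\colon H_e\text{ separates $R$ from the origin}\}. \]
The \emph{fiber} $F_c$ is the union of the closures of the regions labeled $c$.
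\end{definition}

Up to translation, every real hyperplane arrangement with a chosen region and a chosen coloring has this form.

\begin{definition}
A set $S\subseteq E$ is \emph{acyclic} if some $x\in\R^d$, called a \emph{witness}, has $\ell_e(x)>0$ for all $e\in S$. The \emph{parking functions} of $E$ are the vectors $\deg(S)$ with $S$ acyclic. The arrangement $\Sigma_E(A)$ is \emph{complete} if its labels are exactly the parking functions of $E$.
\end{definition}

This notion of parking function is forced: if the set of labels does not depend on $A$, then it is the set just defined (Proposition~\ref{prop:basic}).

The labeling goes back to Pak and Stanley~\cite{stanley}, who used it to match the regions of the Shi arrangement with classical parking functions. For a graph $G$, take the forms $x_i-x_j$ and $x_j-x_i$ for each edge $\{i,j\}$, and give $x_i-x_j$ the color $i$. The acyclic sets are then the acyclic partial orientations, and their degrees are the parking functions of the graph $G_\bullet$ obtained by joining a sink to every vertex. The main theorem of Hopkins and Perkinson~\cite{hp} says that these \emph{bigraphical arrangements} are complete for every $A$. Mazin~\cite{mazin} proved the same for arbitrary lists of forms $x_i-x_j$, that is, for directed multigraphs. Bernardi and Goregaokar~\cite{bg} recently reproved Mazin's theorem by constructing a right inverse, and they found new families for which the labeling is bijective. Fibers were considered by Mazin and Miller~\cite{mm}, who conjectured that they are connected for directed multigraphs. All of this work concerns the forms $x_i-x_j$ with the coloring above. We allow arbitrary forms and colorings, and find that two conditions govern the outcome.

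\begin{definition}
Let $K(S)$ be the cone of nonnegative combinations of the $\ell_e$ with $e\in S$. We call $E$ \emph{separated} if
\[ K(E_I)\cap K(E\setminus E_I)=\{0\}\qquad\text{for all } I\subseteq[n]. \]
A \emph{flat} of $\Sigma_E(A)$ is a nonempty intersection of its hyperplanes. A flat of codimension $k\geq1$ is \emph{crowded} if there are $k$ colors each of which has at least two hyperplanes containing it.
\end{definition}

Our main result, Theorem~\ref{thm:main}, is that \emph{$\Sigma_E(A)$ and all its subarrangements are complete if and only if $E$ is separated and no flat is crowded}. It is enough to test the subarrangements with at most $2d$ hyperplanes, and this number is optimal.

Under these conditions we prove more than that the fibers over parking functions are nonempty: we determine their homotopy types, which do not depend on $A$. This stronger conclusion has a converse that does not involve subarrangements. By Theorem~\ref{thm:slide}, \emph{the homotopy type of every fiber is the same for all generic $A$ if and only if $E$ is separated}. We give no comparable criterion for the completeness of one arrangement by itself. Proposition~\ref{prop:hard} shows that this property is NP-hard to decide, so it has no description by efficiently checkable obstructions unless $\mathrm{NP}=\mathrm{coNP}$.

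\begin{example}\label{ex:families}
Here are two sources of separated lists.
\begin{enumerate}
\item A \emph{directed hypergraph} on $[n]$ is a list of arcs $e$, each with a \emph{tail} $i$ and a nonempty set of \emph{heads} in $[n]\setminus\{i\}$. Give the heads of $e$ positive weights $p_{ej}$ with sum $1$, and give the color $i$ to
\[ \ell_e:=x_i-\sum_j p_{ej}x_j. \]
We call the resulting arrangements \emph{hypergraphical}. If every arc has one head, they are the arrangements of~\cite{mazin}.
\item Given distinct colored points $p\in\R^{d-1}$, put $\ell_p:=p_1x_1+\cdots+p_{d-1}x_{d-1}+x_d$ and $a_p:=1$. A label records how many points of each color are cut off by a half-space. Separation is the ``well-separation'' hypothesis in the uneven ham-sandwich theorems of B\'ar\'any, Hubard, and Jer\'onimo~\cite{bhj} and Steiger and Zhao~\cite{sz}. For points in general position, completeness is essentially the existence part of those theorems. $\square$
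\end{enumerate}
\end{example}

In \S\ref{sec:circuits}, we describe the two obstructions to completeness. In \S\ref{sec:fibers}, we show that there are no others and prove the sliding theorem. In \S\ref{sec:number}, we apply these results to hypergraphs and count their labels. In \S\ref{sec:limits}, we characterize the forms $x_i-x_j$ as an extremal case and prove the hardness result.

\section{Circuits and the labels of \texorpdfstring{$\Sigma_E(A)$}{the arrangement}}\label{sec:circuits}

\noindent{\bf Notation.} Put $\alpha_e:=\ell_e-a_e$. Thus $H_e$ separates $x$ from the origin exactly when $\alpha_e(x)>0$.

\begin{prop}\label{prop:basic}
Every label of $\Sigma_E(A)$ is a parking function, and every parking function is a label for some choice of $A$. Moreover, $\Sigma_E(A)$ is complete if and only if its labels form an order ideal of $\N^n$.
\end{prop}

\emph{Proof}: The set $\{e\colon\alpha_e(x)>0\}$ has witness $x$, so labels are parking functions. Let $S$ be acyclic with witness $x$. If we choose $a_e<\ell_e(x)$ for $e\in S$ and $a_e>\ell_e(x)$ otherwise, then the region of $x$ has label $\deg(S)$. For arbitrary $A$, the regions near a large multiple of $x$ have labels at least $\deg(S)$. Since subsets of acyclic sets are acyclic, the parking functions form the order ideal generated by the labels. $\square$

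\begin{definition}
A \emph{signed circuit} is a minimal linearly dependent set $C\subseteq E$ with an ordered splitting $C=C^+\sqcup C^-$ such that
\[ \sum_{e\in C^+}y_e\ell_e=\sum_{e\in C^-}y_e\ell_e \]
for positive numbers $y_e$ with sum $1$. It is \emph{blocking} if both sides are nonempty and no color occurs on both sides. Its \emph{score} is
\[ \nu_A(C):=\sum_{e\in C^-}y_ea_e-\sum_{e\in C^+}y_ea_e. \]
We call $A$ \emph{generic} if no score is zero. Equivalently, the hyperplanes through any one point have linearly independent forms.
\end{definition}

This extends the score of a cycle used in~\cite{hp}. Exchanging the two sides negates the score, and at every point of $\R^d$ we have
\begin{equation}\label{eq:score}
\sum_{e\in C^+}y_e\alpha_e-\sum_{e\in C^-}y_e\alpha_e=\nu_A(C).
\end{equation}
We use three standard facts; see~\cite[Lectures 1 and 6]{ziegler}. The second is Gordan's theorem, and the third is Farkas' lemma combined with the first.
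\begin{enumerate}
\item[(F1)] Every linear dependence is a sum of dependences supported on circuits, whose nonzero coefficients agree with it in sign.
\item[(F2)] Finitely many linear forms are simultaneously positive somewhere if and only if no nontrivial nonnegative combination of them is zero.
\item[(F3)] A system of inequalities of the forms $\alpha_e\geq0$ and $\alpha_e\leq0$ is infeasible if and only if it requires $\alpha_e\geq0$ on $C^+$ and $\alpha_e\leq0$ on $C^-$ for some signed circuit of negative score.
\end{enumerate}

\begin{lemma}\label{lem:sep}
The list $E$ is separated if and only if it has no blocking circuit. In that case, for each acyclic $T\subseteq E$ and each $J\subseteq[n]$ there is $v\in\R^d$ with $\ell_e(v)<0$ for $e\in T_J$ and $\ell_e(v)>0$ for $e\in T\setminus T_J$.
\end{lemma}

\emph{Proof}: In a blocking circuit, $C^+$ is independent, so the common value of the two sides is nonzero. Separation then fails when $I$ is the set of colors in $C^+$.

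Conversely, an element $m\in K(E_I)\cap K(E\setminus E_I)$ gives a dependence with nonnegative coefficients on $E_I$ and nonpositive coefficients elsewhere. Decompose it by (F1). If no circuit is blocking, each circuit in the decomposition lies inside $E_I$ or inside its complement. Summing those inside $E_I$ gives $m=0$.

If the vector $v$ does not exist, then (F2) gives numbers $y_e\geq0$, not all zero, with $\sum_{T_J}y_e\ell_e=\sum_{T\setminus T_J}y_e\ell_e$. By separation both sides vanish. So $\sum_Ty_e\ell_e=0$, which is impossible for acyclic $T$. $\square$

\begin{lemma}\label{lem:obstruct}
The subarrangement $\Sigma_T(A)$ is not complete in either of the following cases:
\begin{enumerate}
\item $T$ is a blocking circuit;
\item $E$ is separated, and $T$ consists of two hyperplanes of each of $k\geq1$ colors, all containing a flat $X$ of codimension $k$.
\end{enumerate}
\end{lemma}

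\emph{Proof}: (1) Order the sides so that $\nu_A(T)\leq0$. The set $T^+$ is independent, hence acyclic. The two sides share no color, so a region of $\Sigma_T(A)$ labeled $\deg(T^+)$ would have $\alpha_e>0$ on $T^+$ and $\alpha_e<0$ on $T^-$. This contradicts~\eqref{eq:score}.

(2) Any $p\in X$ is a witness for $T$. So the vector with entry $1$ at each of the $k$ colors, and $0$ elsewhere, is a parking function of $T$. Suppose $x$ lies in a region with this label. We have $\ell_e(x-p)=\alpha_e(x)$ for $e\in T$, so the two forms of each color $i$ have opposite signs at $x-p$. Hence some positive combination $m_i$ of them vanishes at $x-p$.

The $k$ forms $m_i$ vanish on the span of $X-p$ and $x-p$, which has codimension $k-1$. They therefore satisfy a nontrivial relation $\sum t_im_i=0$. But Lemma~\ref{lem:sep}, with $J=\{i\colon t_i<0\}$, gives $v$ with $\sum t_im_i(v)>0$, a contradiction. $\square$

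\section{Separation and the fibers of \texorpdfstring{$\Sigma_E(A)$}{the arrangement}}\label{sec:fibers}

We first relax the problem by allowing a point on a hyperplane to count as lying on either side. A contraction solves the relaxed problem, and a local argument then moves the solutions off the hyperplanes.

\medskip
\noindent{\bf Notation.} For $x\in\R^d$ and $c\in\N^n$, put
\begin{align*}
\lambda^-(x)&:=\deg\{e\colon\alpha_e(x)>0\}, & W_c&:=\{x\colon c\leq\lambda^+(x)\},\\
\lambda^+(x)&:=\deg\{e\colon\alpha_e(x)\geq0\}, & Z_c&:=\{x\colon\lambda^-(x)\leq c\leq\lambda^+(x)\}.
\end{align*}
Then $F_c\subseteq Z_c\subseteq W_c$, and all three sets are finite unions of closed polyhedra. Let $\mathcal N_c$ be the simplicial complex whose vertices are the acyclic sets of degree $c$, and whose faces are the collections of such sets with acyclic union. It does not depend on $A$, and it is nonempty exactly when $c$ is a parking function.

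\medskip
The polyhedron $Q_S:=\{x\colon\alpha_e(x)\geq0\text{ for all }e\in S\}$ is nonempty exactly when $S$ is acyclic. Also $Q_S\cap Q_{S'}=Q_{S\cup S'}$, and $W_c$ is the union of the $Q_S$ with $\deg(S)=c$. By the nerve theorem~\cite[\S10]{bjorner}, a finite union of closed convex polyhedra is homotopy equivalent to its nerve. Thus
\begin{equation}\label{eq:nerve}
W_c\simeq\mathcal N_c.
\end{equation}

Mazin's proof~\cite{mazin} repeatedly moves a point in a direction determined by a set of vertices. In the next proof the vectors of Lemma~\ref{lem:sep} play that role.

\begin{thm}\label{thm:retract}
If $E$ is separated, then $Z_c$ is a strong deformation retract of $W_c$ for every $A$ and every $c\in\N^n$.
\end{thm}

\emph{Proof}: Let $g_i(x)$ be the $(c_i+1)$st largest of the numbers $\max(\alpha_e(x),0)$ with $e\in E_i$, and let $g_i=0$ if $|E_i|\leq c_i$. The function $\Phi:=\max_i g_i$ is continuous and nonnegative, and $Z_c=\{x\in W_c\colon\Phi(x)=0\}$.

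For each acyclic $T$ and each $J\subseteq[n]$, use Lemma~\ref{lem:sep} to choose $v_{T,J}$ with $\ell_e(v_{T,J})\leq-1$ on $T_J$ and $\ell_e(v_{T,J})\geq0$ on $T\setminus T_J$. Let $M\geq1$ bound $|\ell_e(v_{T,J})|$ for all $e\in E$ and all $T,J$, and put $\delta:=1/(6M)$.

Let $U_{T,J}$ be the set of points of $W_c\setminus Z_c$ at which
\[ \alpha_e<0\ \ (e\notin T),\qquad g_i>\Phi/3\ \ (i\in J),\qquad g_i<2\Phi/3\ \ (i\notin J). \]
These sets are open in $W_c\setminus Z_c$. They cover it: given $x$, take $T=\{e\colon\alpha_e(x)\geq0\}$ and $J=\{i\colon g_i(x)>\Phi(x)/2\}$. A partition of unity gives a continuous map $v$ on $W_c\setminus Z_c$ such that $v(x)$ is a convex combination of the $v_{T,J}$ with $x\in U_{T,J}$. For $e\in E_i$ with $\alpha_e(x)\geq0$, it follows that
\begin{equation}\label{eq:field}
\begin{aligned}
\ell_e(v(x))&\geq0 &&\text{if } g_i(x)\leq\Phi(x)/3,\\
\ell_e(v(x))&\leq-1 &&\text{if } g_i(x)\geq2\Phi(x)/3.
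\end{aligned}
\end{equation}
For $0\leq s\leq1$, put $h_s(x):=x+s\delta\Phi(x)v(x)$ on $W_c\setminus Z_c$ and $h_s(x):=x$ on $Z_c$. Since $v$ is bounded, this is continuous in $(s,x)$. Passing from $x$ to $h_s(x)$ changes each $\alpha_e$ by at most $\Phi(x)/6$.

\begin{quote}
{\bf Claim}: For $x\in W_c$, we have $h_s(x)\in W_c$ and $\Phi(h_1(x))\leq(1-\delta)\Phi(x)$.
\end{quote}

\noindent\emph{Proof of claim}: We may assume $\phi:=\Phi(x)>0$. Fix a color $i$. If $g_i(x)\leq\phi/3$, then by~\eqref{eq:field} the nonnegative $\alpha_e$ of color $i$ stay nonnegative. Otherwise $c_i+1$ of them exceed $\phi/3$ at $x$, and these stay positive. In both cases $\lambda_i^+(h_s(x))\geq c_i$.

If $g_i(x)<2\phi/3$, then $g_i(h_1(x))\leq5\phi/6\leq(1-\delta)\phi$. Suppose instead that $g_i(x)\geq2\phi/3$. All but at most $c_i$ of the $e\in E_i$ have $\alpha_e(x)\leq\phi$. Each such value either is negative, and ends below $\phi/6$, or drops by at least $\delta\phi$ by~\eqref{eq:field}. So again $g_i(h_1(x))\leq(1-\delta)\phi$. $\square$

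\smallskip
Now move each $x\in W_c$ along the path that is at $h_s(h_1^k(x))$ at time $k+s$, for $k\in\N$. The length of this path after time $k$ is at most $(1-\delta)^k\Phi(x)\max\|v_{T,J}\|$. So the paths converge, locally uniformly in $x$, and define a continuous map on $W_c\times[0,\infty]$. Their limits lie in the closed set $W_c$ and have $\Phi=0$. Points of $Z_c$ do not move. $\square$

\medskip
The local argument uses the Poincar\'e-Miranda theorem~\cite{kulpa}: continuous functions $f_1,\ldots,f_k$ on $[-1,1]^k$ have a common zero if each $f_j$ is negative where $t_j=-1$ and positive where $t_j=1$. This theorem was applied to uneven ham-sandwich cuts by Breuer~\cite{breuer}, and to levels in colored arrangements by Borzechowski, Haslebacher, Hoang, Schnider, and Weber~\cite{bhhsw}.

\begin{lemma}\label{lem:perturb}
If $E$ is separated and $\Sigma_E(A)$ has no crowded flat, then $F_c=Z_c$ for all $c$.
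\end{lemma}

\emph{Proof}: Since $F_c$ is closed, it suffices to show that every open set $U$ meeting $Z_c$ contains a point of $Z_c$ lying on no hyperplane. Choose $p\in Z_c\cap U$ so that $T:=\{e\colon p\in H_e\}$ is as small as possible, and suppose $T\neq\emptyset$. The set $T$ has witness $p$, and $b:=c-\lambda^-(p)$ satisfies $0\leq b\leq\deg(T)$. Let $L$ be the common kernel of the forms in $T$. We will find $v\notin L$ such that, for all $i$,
\begin{equation}\label{eq:local}
|\{e\in T_i\colon\ell_e(v)>0\}|\leq b_i\leq|\{e\in T_i\colon\ell_e(v)\geq0\}|.
\end{equation}
For small $\varepsilon>0$, the point $p+\varepsilon v$ then lies in $Z_c\cap U$ and on fewer hyperplanes than $p$, a contradiction.

Let $I$ be the set of colors in $T$, and let $J:=\{i\colon0<b_i<|T_i|\}$. For $i\in I\setminus J$, fix $\sigma_i:=-1$ if $b_i=0$ and $\sigma_i:=1$ if $b_i=|T_i|$. For each choice $\sigma$ of the remaining signs $(\sigma_j)_{j\in J}$, Lemma~\ref{lem:sep} gives $v_\sigma$ with $\sigma_i\ell_e(v_\sigma)>0$ for all $i\in I$ and $e\in T_i$. On the cube $[-1,1]^J$, which is a point if $J=\emptyset$, define
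\[ u(t):=\sum_\sigma\Bigl(\prod_{j\in J}\frac{1+\sigma_jt_j}{2}\Bigr)v_\sigma. \]
For $i\in I\setminus J$ and $e\in T_i$, the function $\ell_e\circ u$ has sign $\sigma_i$ on the whole cube. For $j\in J$ and $e\in T_j$, it is negative where $t_j=-1$ and positive where $t_j=1$.

We may assume that the image of $u$ misses $L$. If $J\neq I$, the signs already guarantee this. If $J=I$, each color in $J$ has at least two hyperplanes through the flat $p+L$. That flat is not crowded, so $\dim(\R^d/L)>|J|$, and the image of the polynomial map $u$ in $\R^d/L$ has measure zero. Adding a suitable small constant vector to $u$ makes it miss $L$, and by compactness preserves the signs.

For $j\in J$, let $f_j(t)$ be the $b_j$th largest of the numbers $\ell_e(u(t))$ with $e\in T_j$. By the Poincar\'e-Miranda theorem the $f_j$ have a common zero $t$. Then $v:=u(t)$ satisfies~\eqref{eq:local}. $\square$

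\medskip
The main theorem now follows.

\begin{thm}\label{thm:main}
For a colored arrangement $\Sigma_E(A)$ in $\R^d$, the following are equivalent:
\begin{enumerate}
\item $\Sigma_S(A)$ is complete for every $S\subseteq E$;
\item $\Sigma_S(A)$ is complete for every $S\subseteq E$ with $|S|\leq2d$;
\item $E$ is separated and $\Sigma_E(A)$ has no crowded flat.
\end{enumerate}
When they hold, each fiber $F_c$ is homotopy equivalent to $\mathcal N_c$.
\end{thm}

\emph{Proof}: Clearly (1) implies (2). Assume (2). A circuit has at most $d+1\leq2d$ elements, so $E$ is separated by Lemmas~\ref{lem:sep} and~\ref{lem:obstruct}(1). By Lemma~\ref{lem:obstruct}(2), a crowded flat of codimension $k$ would give an incomplete subarrangement with $2k\leq2d$ hyperplanes. This proves (3).

Assume (3). Lemma~\ref{lem:perturb}, Theorem~\ref{thm:retract}, and~\eqref{eq:nerve} give
\[ F_c=Z_c\simeq W_c\simeq\mathcal N_c. \]
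In particular, $F_c$ is nonempty exactly when $c$ is a parking function, so $\Sigma_E(A)$ is complete. Condition (3) passes to subarrangements, so (1) holds. $\square$

\begin{example}
The number $2d$ cannot be lowered. For $d=1$, give $x=1$ and $x=2$ different colors. For $d\geq2$, take two forms of color $i$ close to $x_i$ for each $i\in[d]$, with any $d$ of the $2d$ forms independent. Let all the hyperplanes pass through $\one:=(1,\ldots,1)$. Evaluating the forms at vectors with entries $\pm1$ shows that $E$ is separated. By Lemma~\ref{lem:obstruct}(2), the arrangement is not complete. A flat of codimension $k<d$ lies in only $k$ hyperplanes, so no proper subarrangement has a crowded flat. Hence every proper subarrangement is complete. $\square$
\end{example}

A generic arrangement has no crowded flat, so for generic $A$ condition (3) is just separation. For all $A$ at once, the criterion is as follows.

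\begin{cor}\label{cor:all}
The arrangement $\Sigma_S(A)$ is complete for all $S\subseteq E$ and all parameter lists $A$ if and only if $E$ is separated and, for each $k\geq1$, every acyclic set made of two nonproportional forms from each of $k$ colors has rank greater than $k$.
\end{cor}

\emph{Proof}: By Theorem~\ref{thm:main} we may assume that $E$ is separated. A crowded flat of codimension $k$ supplies such a set of rank at most $k$. Conversely, let $T$ be such a set of rank at most $k$, with witness $p$. Forms of different colors in $T$ are not proportional, by separation and acyclicity. So the values $a_e:=\ell_e(p)$ for $e\in T$ extend to a parameter list, for which $\bigcap_{e\in T}H_e$ is crowded. $\square$

\medskip
We next need the fact that the Euler characteristic $\chi$ of a finite union of closed polyhedra depends linearly on its indicator function. Indeed, given a linear relation among such functions, intersect all the sets with a cube large enough to leave their nerves unchanged. They become subcomplexes of one finite cell complex, where $\chi$ is a signed count of cells. We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

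\begin{thm}\label{thm:slide}
The following are equivalent:
\begin{enumerate}
\item $E$ is separated;
\item for each $c$, the homotopy type of $F_c$ is the same for all generic $A$;
\item for each $c$, the number $\chi(F_c)$ is the same for all generic $A$.
\end{enumerate}
\end{thm}

\emph{Proof}: Theorem~\ref{thm:main} shows that (1) implies (2), and (2) implies (3). Suppose that $E$ is not separated. Let $C$ be a blocking circuit and let $I$ be the set of colors in $C^+$. We show that
\[ \Theta(A):=\sum_c2^{|c|}\chi(F_c) \]
takes two different values at generic parameter lists. Here $|c|=\sum c_i$, and $c$ ranges over the vectors supported in $I$.

If $A$ is generic, all sign patterns on the hyperplanes through a point occur near that point, so $F_c=Z_c$. Summing geometric series gives
\[ \sum_c2^{|c|}[x\in F_c]=\prod_{e\notin E_I}[\alpha_e(x)\leq0]\;\prod_{i\in I}\bigl(2\cdot2^{\lambda_i^+(x)}-2^{\lambda_i^-(x)}\bigr). \]
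Substitute
\[ 2^{\lambda_i^+}=\prod_{e\in E_i}\bigl(1+[\alpha_e\geq0]\bigr),\qquad 2^{\lambda_i^-}=\prod_{e\in E_i}\bigl(2-[\alpha_e\leq0]\bigr), \]
and expand. Each term is a constant times the indicator of a system of inequalities, with at most one inequality for each $e$. The constants do not depend on $A$, and $\Theta(A)$ is the sum of the constants of the feasible systems. Every system requires $\alpha_e\leq0$ on $C^-$. Call a term \emph{special} if its system requires $\alpha_e\geq0$ on all of $C^+$. A special term uses the summand $2\cdot2^{\lambda_i^+}$ for every $i\in I$, so its constant is positive.

By (F2), $C$ has a witness $p$. Put $a_e:=\ell_e(p)$ for $e\in C$, so that $C$ has score zero. Every circuit with different support has an element outside $C$. We can therefore choose positive $a_e>\ell_e(p)$ for $e\notin C$ so that all those circuits have nonzero score. Let $A'$ and $A''$ be obtained by slightly decreasing and slightly increasing one parameter in $C^+$. Both are generic, $\nu_{A''}(C)<0<\nu_{A'}(C)$, and the scores of circuits with other supports keep their signs.

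Now apply (F3). No system requires $\alpha_e\geq0$ on $C^-$, so a nonspecial system is feasible for both of $A'$ and $A''$ or for neither. Every special system is infeasible for $A''$. The special system with no inequalities from $E_I\setminus C^+$ has the solution $p$ for $A'$. Hence $\Theta(A')>\Theta(A'')$, and (3) fails. $\square$

\section{Hypergraphs and the number of labels}\label{sec:number}

Call $B\subseteq E$ \emph{rainbow} if it has at most one element of each color. For a bigraphical arrangement, the acyclic rainbow sets correspond to the spanning trees of $G_\bullet$. The equality between the numbers of parking functions and of spanning trees extends as follows.

\begin{prop}\label{prop:count}
Under the conditions of Theorem~\ref{thm:main}, the sum $\sum_c\chi(F_c)$ is the number of acyclic rainbow subsets of $E$.
\end{prop}

\emph{Proof}: For every $x$,
\[ \sum_{c\in\N^n}[x\in W_c]=\prod_{i=1}^n\bigl(1+\lambda_i^+(x)\bigr)=\sum_{B\text{ rainbow}}[x\in Q_B]. \]
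Apply $\chi$ and use $F_c\simeq W_c$. $\square$

\medskip
The weights $\chi(F_c)$ are needed. Any arrangement with one color satisfies Theorem~\ref{thm:main}(3), and if the region containing the origin is bounded, then $F_1\simeq W_1\simeq S^{d-1}$. For hypergraphs the weights are all $1$.

\medskip
\noindent{\bf Notation.} For a directed hypergraph and $i\in U\subseteq[n]$, let $d_U(i)$ be the number of arcs with tail $i$ and at least one head outside $U$. A \emph{rooted forest} is a rainbow set $B$ such that from each vertex one can reach a vertex that is not a tail in $B$, by steps from the tail of an arc of $B$ to one of its heads.

\begin{cor}\label{cor:hyper}
Let $\Sigma_E(A)$ be a hypergraphical arrangement with no crowded flat. Its labels are the $c\in\N^n$ such that every nonempty $U\subseteq[n]$ contains some $i$ with $c_i\leq d_U(i)$. Their fibers are contractible, and their number is the number of rooted forests. The hypothesis holds whenever $A$ is generic, and it holds for all $A$ if every arc has one head.
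\end{cor}

\emph{Proof}: Let $m\in K(E_I)\cap K(E\setminus E_I)$. Membership in the first cone makes the coefficients of $m$ outside $I$ nonpositive, and membership in the second does the same inside $I$. The coefficients sum to zero, so $m=0$. Thus $E$ is separated and Theorem~\ref{thm:main} applies.

Let $S$ be acyclic with witness $x$, and let $i\in U$ minimize $x_i$. Every arc in $S_i$ has a head $j$ with $x_j<x_i$, so $|S_i|\leq d_U(i)$. Conversely, suppose $c$ satisfies the stated condition. List the vertices as $i_1,\ldots,i_n$, where $i_k$ is supplied by the condition for $U=[n]\setminus\{i_1,\ldots,i_{k-1}\}$. Put $x_{i_k}:=-\varepsilon^k$ for small $\varepsilon>0$. Then $\ell_e(x)>0$ whenever some head of $e$ is listed before its tail. There are at least $c_i$ such arcs with tail $i$, so $c$ is a parking function. This description, applied to the hypergraph formed by a rainbow set $B$, also shows that $B$ is acyclic exactly when it is a rooted forest.

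The set $W_c$ is invariant under translation by $\R\one$. It is also closed under coordinatewise minimum: if $z=\min(x,y)$ and $z_i=x_i$, then $\ell_e(z)\geq\ell_e(x)$ for all $e\in E_i$. A nonempty set with these properties is contractible~\cite{ds}. Explicitly, fix $y\in W_c$ and put $r(x):=\max_i|x_i-y_i|$. As $t$ goes from $1$ to $-1$, the point $\min(x,y+t\,r(x)\one)$ moves from $x$ to the line $y+\R\one$. Hence the nonempty fibers are contractible, and Proposition~\ref{prop:count} counts them.

Finally, suppose every arc has one head. We check the rank condition of Corollary~\ref{cor:all}. Let $T$ have witness $p$ and consist of two arcs with distinct heads from each of $k$ tails. Order these tails by increasing $p_i$. Take both arcs from the first tail and one arc from each later tail. The first two forms are independent, and each later form introduces a new variable, namely its tail. So $T$ has rank at least $k+1$. $\square$

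\medskip
The last case contains the theorems of Hopkins and Perkinson and of Mazin. For an undirected hypergraph, take an arc from $i$ to $h\setminus\{i\}$ for each edge $h$ with $|h|\geq2$ and each $i\in h$. The labels are then the hypergraph parking functions of~\cite{bdhoz}, for the hypergraph with a sink joined to every vertex.

\begin{example}
Hypergraphical arrangements can lose labels at special parameters. Give color $1$ to $x_1-x_3=2$ and $x_1-(x_2+x_3)/2=1$, and color $2$ to $x_2-x_3=2$ and $x_2-(x_1+x_3)/2=1$. These four planes share a line, so there are eight regions for nine parking functions. The label $(1,1,0)$ is missing, but it appears after any generic change of parameters. $\square$
\end{example}

\section{Limits on further extensions}\label{sec:limits}

A bigraphical arrangement has two hyperplanes for each hyperplane of a graphical arrangement, and any linear arrangement can be doubled in the same way. Call $E$ \emph{symmetric} if it has an involution $e\mapsto\bar e$ with $\ell_{\bar e}=-\ell_e$. Call it \emph{irreducible} if it cannot be split into two nonempty parts whose spans meet only in $0$.

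\begin{prop}\label{prop:rigid}
Let $E$ be symmetric, irreducible, and separated, with no empty color class. Then $n\leq d+1$. If $n=d+1$, there is an isomorphism $\R^n/\R\one\to\R^d$ under which each $\ell_e$ becomes a positive multiple of $x_i-x_j$, where $i$ and $j$ are the colors of $e$ and $\bar e$.
\end{prop}

\emph{Proof}: Regard $e$ as an arc from its color to the color of $\bar e$. This graph on $[n]$ is connected. Otherwise, for a component $I$, the cones $K(E_I)$ and $K(E\setminus E_I)$ would be linear spans meeting only in $0$.

Let $e$ be a nonloop arc with tail $i$. Separation gives $\ell_e\notin K(E\setminus E_i)$, so some $u$ has $\ell_e(u)>0$ and $\ell_f(u)\leq0$ for all $f\notin E_i$. By symmetry, $\ell_f(u)\geq0$ for every nonloop arc $f$ with tail $i$, and $\ell_f(u)=0$ for every arc not incident with $i$. Let $u_i$ be the sum of these vectors $u$ over all such $e$, and put $\pi(x):=\sum x_iu_i$.

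For a nonloop arc from $i$ to $j$, we get $\ell_e\circ\pi=\beta_ex_i-\gamma_ex_j$ with $\beta_e,\gamma_e>0$. For a loop at $i$, we get a multiple of $x_i$. The forms $\ell_e\circ\pi$ along a spanning tree have common kernel $\R w$ for a vector $w$ with positive entries. So $\ker\pi\subseteq\R w$ and $n-1\leq d$.

If $n=d+1$, then $\pi$ is onto with kernel $\R w$. Rescale the $u_i$ so that $w=\one$. Each $\ell_e\circ\pi$ is nonzero and vanishes at $\one$. Hence there are no loops, and $\beta_e=\gamma_e$ for all $e$. $\square$

\begin{cor}
Consider the Shi arrangement of an irreducible crystallographic root system, with the origin moved into the fundamental alcove. If some coloring makes the labeling injective and all subarrangements complete, then the root system has type $A$.
\end{cor}

\emph{Proof}: Let $d$ be the rank. The forms are the roots, so $E$ is symmetric and irreducible, and it is separated by Theorem~\ref{thm:main}. Injectivity forces the $d+1$ walls of the alcove to have distinct colors. By Proposition~\ref{prop:rigid}, there are at most $\binom{d+1}{2}$ positive roots. Every irreducible root system of rank $d$ other than $A_d$ has more. $\square$

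\medskip
We end with the role of subarrangements in Theorem~\ref{thm:main}. On the line, give color $1$ to $x=1$ and color $2$ to $x=2$ and $-x=1$. The labels are $01$, $00$, $10$, and $11$, so this arrangement is complete although $E$ is not separated. Such examples are hard to recognize.

\begin{prop}\label{prop:hard}
For integer data and two colors, it is NP-hard to decide whether $\Sigma_E(A)$ is complete. It is also NP-hard to decide whether the set of labels is independent of $A$.
\end{prop}

\emph{Proof}: We reduce from 3-SAT. Take a formula with $m$ variables and $q$ distinct clauses, each involving three distinct variables. For the $k$th clause, let $L_k$ be the sum of the three forms $\pm x_j$ corresponding to its literals. In coordinates $x_1,\ldots,x_m,s,t,y$, take the hyperplanes
\begin{align*}
\text{color 1:}&\quad \pm x_j-s=1\ \ (j\in[m]),\qquad s=1,2,\ldots,m+1;\\
\text{color 2:}&\quad -t=1,\qquad t\pm y=1,\qquad t-2s-L_k=1\ \ (k\in[q]).
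\end{align*}
An acyclic set containing a copy of $s$ contains at most one form from each pair $\pm x_j-s$. So every acyclic set has at most $2m+1$ elements of color $1$. It omits one of $-t$, $t+y$, $t-y$, so it has at most $q+2$ elements of color $2$. Taking $s=1$, $x_j=2$, $y=0$, and $t$ large attains both bounds. The parking functions are therefore the vectors $c\leq(2m+1,q+2)$ in $\N^2$.

Suppose the formula is satisfiable. Put $s=1$, $t=y=0$, and $x_j=\pm2$ according to a satisfying assignment. At this point $2m+1$ forms of color $1$ are positive, and no form of color $2$ is. For any parameter list, a generic segment from the origin to a point near a large multiple of it passes through regions labeled $(0,0),(1,0),\ldots,(2m+1,0)$. Starting at a generic point of any of these regions and increasing $t$, we cross $q+2$ hyperplanes of color $2$ one at a time, and no others. So the arrangement is complete for every parameter list.

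Suppose the formula is not satisfiable, and use the displayed parameters. A region labeled $(2m+1,0)$ would have $s>1$, $t>-1$, and $|x_j|>s+1$ for all $j$. The signs of the $x_j$ falsify some clause $k$. Then $t-2s-L_k>s+2>1$, so a hyperplane of color $2$ has been crossed, a contradiction. Hence this arrangement is not complete, and by Proposition~\ref{prop:basic} the set of labels depends on $A$. $\square$

\medskip
A blocking circuit or a crowded flat can be verified in polynomial time. If incompleteness of a single arrangement always had such a certificate, then so would unsatisfiability, giving $\mathrm{NP}=\mathrm{coNP}$.

The conditions in Theorem~\ref{thm:main} depend only on sign patterns, so they also make sense for affine oriented matroids. Our proofs use the linear structure, and we leave the nonrealizable case open.

\end{document}
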